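# Gibbs fragmentations for Ewens–Pitman partitions and conditioned stable subordinators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $\alpha\in[-1,1)$ and every $n$, the Gibbs partitions of $[n]$ of type $\alpha$ with $1,2,\dots,n$ blocks are the successive states of a Markov chain that splits one block at each step. This answers a question of Goldschmidt, Martin and Spanò in a range containing every type that admits infinitely many blocks of positive frequency. It was known for $\alpha=-1,0,\frac12$. As a consequence, the conditioned jumps of a stable subordinator of any index are the marginals of a fragmentation process. We also determine the refinement order on the two-parameter Poisson–Dirichlet family, and construct Gibbs fragmentations from all log-concave offspring distributions.

## 1. Introduction

For partitions $\pi,\sigma$ of the same set, write $\pi\preceq\sigma$ if $\sigma$ refines $\pi$. For laws, write $P\preceq Q$ if they have a coupling in which this holds almost surely. Put $[n]=\{1,\dots,n\}$ and $(x)_m=x(x+1)\cdots(x+m-1)$.

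Given positive weights $w_1,w_2,\dots$, the *Gibbs law* on partitions of $[n]$ into $k$ blocks is
$$
\mu_{n,k}(\{A_1,\dots,A_k\})=\frac{w_{|A_1|}\cdots w_{|A_k|}}{B_{n,k}} .
$$
Here $B_{n,k}$ is the normalising constant, with $B_{0,0}=1$, and $B_{n,k}=0$ if $k>n$ or $k=0<n$. A *Gibbs fragmentation* of $[n]$ is a random sequence $\Pi_{n,1}\preceq\dots\preceq\Pi_{n,n}$ in which $\Pi_{n,k}$ has law $\mu_{n,k}$. Berestycki and Pitman [2, Problem 1] asked for which weights one exists.

The central case is
$$
w_j=(1-\alpha)_{j-1},\qquad \alpha<1. \tag{1}
$$
Up to rescaling, these weights and their limit $w_j\equiv1$ are the only positive weights that arise from nontrivial exchangeable Gibbs partitions of $\mathbb N$ [6]. Such partitions are said to have *type* $\alpha$. They include the Ewens–Pitman laws $P_{\alpha,\theta}$, for $0\le\alpha<1$ and $\theta>-\alpha$, under which a given partition of $[n]$ with block sizes $n_1,\dots,n_k$ has probability
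$$
\frac{\prod_{i=1}^{k-1}(\theta+i\alpha)}{(\theta+1)_{n-1}}\prod_{i=1}^k(1-\alpha)_{n_i-1}. \tag{2}
$$
Conditioning (2) on the number of blocks $K_n$ being $k$ gives $\mu_{n,k}$.

### Previous results

Berestycki and Pitman [2] treated the weights $w_j=\prod_{m=2}^j(mc+jb)$, for which a Gibbs fragmentation is obtained by reversing a coalescent with affine collision rates. This covers $\alpha=-1$ (Kingman's coalescent) and $\alpha=\frac12$.

Gnedin and Pitman [8] gave an explicit fragmentation with marginals $P_{0,\theta}$, and ended by recalling the open problem of a Gibbs fragmentation for $\alpha=0$. Goldschmidt, Martin and Spanò [9] solved that problem, using an independence property special to $\alpha=0$. They raised the question for general $\alpha$, where their partial result concerns only the sets of least elements of the blocks. They also noted that the answer is negative when $-\alpha$ is large enough. To my knowledge, $-1$, $0$ and $\frac12$ were the only types for which existence for all $n$ was known.

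### New results

**Theorem 1.** *For every $\alpha\in[-1,1)$ and every $n$, there is an exchangeable Markovian Gibbs fragmentation of $[n]$ with weights (1).*

The proof gives an explicit merging rule for the reversed chain. Its parameters can be computed in $O(n^4)$ arithmetic operations. Some lower bound on $\alpha$ is necessary: we show in Section 7 that the theorem fails for every $\alpha\le-8$.

A chain meets an antichain at most once. So Theorem 1 gives $\sum_k\mu_{n,k}(\mathcal A)\le1$ for every antichain $\mathcal A$ of partitions of $[n]$. In particular, under (2) no antichain has probability greater than $\max_k\mathbb P(K_n=k)$. For the uniform measure on partitions, this Sperner property was asked about by Rota and disproved by Canfield [3].

Next let $0<\alpha<1$, and let $(\sigma_t)$ be the subordinator with $\mathbb Ee^{-q\sigma_t}=e^{-tq^\alpha}$. Let $P_{\alpha|s}$ be the law of the exchangeable partition of $\mathbb N$ whose block frequencies are the jumps of $\sigma$ on $[0,s]$, conditioned on $\sigma_s=1$. Let $P_{\alpha|0}$ and $P_{\alpha|\infty}$ be the point masses at the one-block partition and the partition into singletons.

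For $\alpha=\frac12$, Aldous and Pitman [1] showed that these are, up to a linear change of time, the marginals of the fragmentation dual to the standard additive coalescent. Miermont and Schweinsberg [12] proved that for $\alpha\ne\frac12$ no *self-similar* fragmentation has these marginals. We show that a fragmentation nevertheless exists.

**Theorem 2.** *For every $\alpha\in(0,1)$ there is an exchangeable right-continuous process $(\Pi(s))_{0\le s\le\infty}$ of partitions of $\mathbb N$, refining as $s$ increases, such that $\Pi(s)$ has law $P_{\alpha|s}$ for every $s$.*

*Moreover, two exchangeable Gibbs laws $P,Q$ of type $\alpha$ satisfy $P\preceq Q$ if and only if the $\alpha$-diversity $\lim K_n/n^\alpha$ is stochastically no larger under $P$ than under $Q$.*

For the two-parameter family, the known comparisons include $P_{\alpha,\theta}\preceq P_{\alpha',\theta}$ for $\alpha\le\alpha'$ [13], $P_{\alpha,\theta}\preceq P_{\alpha,\theta+1}$ [4], and $P_{0,\theta}\preceq P_{0,\theta'}$ for $\theta\le\theta'$ [2, 8]. The complete order is as follows.

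**Theorem 3.** *Let $\alpha,\alpha'\in[0,1)$, $\theta>-\alpha$ and $\theta'>-\alpha'$. Then*
$$
P_{\alpha,\theta}\preceq P_{\alpha',\theta'}\quad\Longleftrightarrow\quad \alpha\le\alpha'\ \text{ and }\ \alpha+\theta\le\alpha'+\theta' .
$$
*A single jointly exchangeable family of partitions of $\mathbb N$ realises all these relations simultaneously.*

Our last theorem gives an infinite-dimensional class of solutions to the Berestycki–Pitman problem. The binomial, Poisson and negative binomial offspring laws were treated in [2].

**Theorem 4.** *Let $\phi$ be a log-concave offspring distribution with no internal zeros and $0<\phi_0<1$. Let $p_j$ be the probability that a Galton–Watson tree with offspring law $\phi$ has $j$ vertices. Then a Gibbs fragmentation with weights $w_j=j!\,p_j$ exists for every $n$.*

Section 2 reduces the existence of a Gibbs fragmentation to three conditions on sequences. Sections 3 and 4 verify them for the weights (1). Sections 5–7 prove the remaining results.

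## 2. A criterion for Gibbs fragmentation

In this section the positive weights are arbitrary. Put $p_j=w_j/j!$. Fix an affine function $\ell(j)=u+vj$ with $v\ge0$ and $\ell(1)p_1=1$, and set
$$
\kappa_j=\ell(j)p_j,\qquad \kappa(z)=\sum_{j\ge1}\kappa_jz^j,\qquad L_{n,k}=uk+vn .
$$
Define $g_1,g_2,\dots$ by the formal identity
$$
\frac{z}{\kappa(z)}=1-\sum_{j\ge1}g_jz^j. \tag{3}
$$
We use two conditions on $\kappa$:

* **(A)** $\kappa_{j+1}/\kappa_j$ is nondecreasing in $j$.
* **(B)** $g_j/\kappa_j$ is nonnegative and nonincreasing in $j$.

The nonnegativity in (B) follows from (A) by Kaluza's theorem [10]. The monotonicity is an additional requirement.

For $2\le k<n$, put $J=n-k+1$ and
$$
\lambda=\frac{L_{n,k+1}B_{n,k+1}}{L_{n,k}B_{n,k}},\qquad r_j=\frac{B_{n-j,k}}{B_{n-j,k-1}}\quad(1\le j\le J). \tag{4}
$$
Thus $r_j>0$ for $j<J$, and $r_J=0$. The third condition is:

* **(C$_{n,k}$)** If $r_s<\lambda$, then $r_j\le r_s$ for all $s\le j\le J$.

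**Proposition 5.** *Let $2\le k<n$. Assume (A), (B) and (C$_{n,k}$), and assume that $\mu_{m,k-1}\preceq\mu_{m,k}$ for $k\le m<n$. Then $\mu_{n,k}\preceq\mu_{n,k+1}$.*

**Proof.** *Step 1: the merging rule.* To *pick* a block from a partition of an $n$-set into $k$ blocks means to choose the block $A$ with probability $\ell(|A|)/L_{n,k}$. These probabilities sum to one because $\ell$ is affine. Under $\mu_{n,k}$, the picked block has size $j$ with probability
$$
\tau_{n,k}(j)=\frac{n!}{(n-j)!}\,\frac{\kappa_jB_{n-j,k-1}}{L_{n,k}B_{n,k}} .
$$
Given the picked block $A$, the other blocks form a Gibbs partition of $[n]\setminus A$ into $k-1$ blocks.

Suppose that $c_1,\dots,c_{J-1}\in[0,1]$ are given. Start with a partition of law $\mu_{n,k+1}$ and pick a block, of size $i$ say.

* With probability $c_i$, pick a second block from the remaining partition. Merge the two, and mark their union.
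* Otherwise, mark the first block. Merge two of the remaining blocks, using a coupling that realises $\mu_{n-i,k-1}\preceq\mu_{n-i,k}$.

The couplings in the second case can be taken exchangeable, by applying a uniform random permutation. The result is then an exchangeable partition into $k$ blocks, one of which is marked. In both cases, given the marked block, the others form a Gibbs partition of its complement into $k-1$ blocks.

The result therefore has law $\mu_{n,k}$ provided the size of the marked block has law $\tau_{n,k}$. This means
$$
\tau_{n,k}(j)=\tau_{n,k+1}(j)(1-c_j)+\sum_{i<j}\tau_{n,k+1}(i)\,c_i\,\tau_{n-i,k}(j-i),\qquad 1\le j\le J. \tag{5}
$$
Here $\tau_{n,k+1}(J)=0$, and we set $c_J=0$. After cancelling common factors, (5) becomes
$$
\lambda\kappa_j=r_j\kappa_j(1-c_j)+\sum_{i<j}y_i\kappa_{j-i},\qquad\text{where } y_i=\frac{c_i\kappa_i}{L_{n-i,k}} . \tag{6}
$$

The equations with $j<J$ form a triangular system, which defines real numbers $c_1,\dots,c_{J-1}$. The equation with $j=J$ then holds too, because both sides of (5) sum to one for any real $c_i$. It remains to prove that $0\le c_j\le1$. For each bound, we show that a violation would persist up to $j=J$ and contradict this last equation.

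*Step 2: $c_j\ge0$.* Rewrite (6) as
$$
r_jc_j=r_j-\lambda+\sum_{i<j}y_i\frac{\kappa_{j-i}}{\kappa_j}. \tag{7}
$$
Suppose $s<J$ is the first index with $c_s<0$. Then $y_i\ge0$ for $i<s$, so (7) gives $r_s<\lambda$. By (C$_{n,k}$), $r_j\le r_s$ for $j\ge s$. By (A), $\kappa_{j-i}/\kappa_j$ is nonincreasing in $j>i$. Comparing (7) at $j$ and at $s$ gives
$$
r_jc_j\le r_sc_s+\sum_{s\le i<j}y_i\frac{\kappa_{j-i}}{\kappa_j},\qquad s<j\le J .
$$
By induction, $r_jc_j<0$ for all $s\le j\le J$. This contradicts $r_J=0$.

*Step 3: $c_j\le1$.* Put $D_j=r_j\kappa_j(1-c_j)$, so that $D_1=\lambda>0$ and $D_J=0$. We must show that every $D_j$ is nonnegative. In generating functions, (6) says
$$
D(z)\equiv(\lambda-y(z))\,\kappa(z)\pmod{z^{J+1}}.
$$
Multiply by (3) and take the coefficient of $z^{j+1}$. This gives
$$
\frac{D_{j+1}}{\kappa_j}=\sum_{i=1}^{j}D_i\frac{g_{j+1-i}}{\kappa_j}-\frac{c_j}{L_{n-j,k}},\qquad 1\le j<J. \tag{8}
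$$
By (A) and (B), the ratio
$$
\frac{g_{j+1-i}}{\kappa_j}=\frac{g_{j+1-i}}{\kappa_{j+1-i}}\cdot\frac{\kappa_{j+1-i}}{\kappa_j}
$$
is nonnegative and nonincreasing in $j\ge i$. Also, $L_{n-j,k}$ is positive and nonincreasing in $j<J$.

Suppose $s+1$ is the first index with $D_{s+1}<0$. Then $c_s\le1$, so (8) gives
$$
\sum_{i\le s}D_i\frac{g_{s+1-i}}{\kappa_s}<\frac1{L_{n-s,k}} .
$$
Let $s<j<J$, and assume that $D_{s+1},\dots,D_j$ are negative. Then $c_j>1$, and
$$
\sum_{i\le j}D_i\frac{g_{j+1-i}}{\kappa_j}\le\sum_{i\le s}D_i\frac{g_{s+1-i}}{\kappa_s}<\frac1{L_{n-s,k}}<\frac{c_j}{L_{n-j,k}} .
$$
So $D_{j+1}<0$ by (8). By induction $D_J<0$, a contradiction. ∎

## 3. Conditions (A) and (B)

In this section and the next, the weights are those in (1). Choose $\ell$ and a parameter $a\in[0,1]$ as follows:
$$
\begin{aligned}
\ell(j)&=1, & a&=-\alpha, &&\text{if } -1\le\alpha\le0,\\
\ell(j)&=\frac{j-\alpha}{1-\alpha}, & a&=1-\alpha, &&\text{if } 0<\alpha<1 .
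\end{aligned} \tag{9}
$$
In both cases $\kappa_j=(1+a)_{j-1}/j!$.

**Lemma 6.** *For $0\le a\le1$, this sequence satisfies (A) and (B).*

**Proof.** Condition (A) holds because $\kappa_{j+1}/\kappa_j=(j+a)/(j+1)$.

Since $\kappa_j$ and $g_j$ are polynomials in $a$, it suffices to prove (B) for $0<a<1$. Direct calculation gives $g_1/\kappa_1=(1+a)/2$ and $g_2/\kappa_2=(1-a)/6$. So it remains to consider $j\ge2$.

The function $\kappa(z)=((1-z)^{-a}-1)/a$ is analytic on $\mathbb C\setminus[1,\infty)$, and its only zero there is the simple zero at $0$. It is $O(|1-z|^{-a})$ near $1$ and bounded at infinity. The function $z/\kappa(z)$ is analytic on the same domain, bounded near $1$, and $O(|z|)$ at infinity. On the upper side of the cut,
$$
\kappa(1+t+i0)=(t^{-a}e^{i\pi a}-1)/a\ne0 .
$$
Apply Cauchy's coefficient formula to both functions and deform the contour onto the cut. For $j\ge2$ this gives
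$$
\kappa_j=\int_0^\infty\rho_j(t)\,dt,\qquad g_j=\int_0^\infty W(t)\rho_j(t)\,dt ,
$$
where, writing $x=a\log t$,
$$
\rho_j(t)=\frac{\sin\pi a}{\pi a}\,\frac{t^{-a}}{(1+t)^{j+1}},\qquad
W(t)=\frac{1+t}{|\kappa(1+t+i0)|^2}=\frac{a^2(1+t)t^a}{2(\cosh x-\cos\pi a)} .
$$
Thus $g_j/\kappa_j$ is the mean of the positive function $W$ under the probability density $\rho_j/\kappa_j$. These densities decrease stochastically with $j$, because $\rho_{j+1}/\rho_j$ is decreasing in $t$. It therefore suffices to show that $W$ is increasing. We have
$$
\frac{tW'(t)}{W(t)}=\frac t{1+t}+a-\frac{a\sinh x}{\cosh x-\cos\pi a}.
$$
This is positive for $t\le1$. For $t>1$ the first term exceeds $\frac12$, and we bound the last fraction in two cases.

* If $a\ge\frac12$, then $\cos\pi a\le0$, so the fraction is at most $a$.
* If $a<\frac12$, Cauchy–Schwarz gives $\cos\pi a+\sin\pi a\,\sinh x\le\cosh x$. So the fraction is at most $a/\sin\pi a\le\frac12$.

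Hence $W'>0$. ∎

## 4. Condition (C) and the proof of Theorem 1

Put $\varepsilon=1-\alpha$. Considering the block of the element $m+1$ gives the standard recursion
$$
B_{m+1,k}=(m-k\alpha)B_{m,k}+B_{m,k-1}. \tag{10}
$$
For $k\ge2$ and $m\ge k-1$, let $R_k(m)=B_{m,k}/B_{m,k-1}$. In the notation of (4), $r_j=R_k(n-j)$.

**Lemma 7.** *If $\alpha\le\frac12$, then $R_k(m)$ is nondecreasing in $m$. For every $\alpha<1$, if $R_k(m+1)<R_k(m)$, then $R_k(m+2)<R_k(m+1)$.*

**Proof.** We have $R_k(k-1)=0<R_k(k)$, so we may assume $m\ge k$. Define
$$
x_k(m)=\frac{B_{m+1,k}}{B_{m,k}}\quad(1\le k\le m),\qquad \delta_k(m)=x_k(m)-x_{k-1}(m)\quad(2\le k\le m).
$$
Since $R_k(m+1)/R_k(m)=x_k(m)/x_{k-1}(m)$, the difference $R_k(m+1)-R_k(m)$ has the sign of $\delta_k(m)$.

Fix $m$, and put $e_k=B_{m,k-1}/B_{m+1,k}$ for $1\le k\le m$. By (10), $e_k\in[0,1)$ and $(1-e_k)x_k(m)=m-k\alpha$. Applying (10) again gives
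$$
x_k(m+1)=1+(1-e_k)x_k(m)+e_kx_{k-1}(m).
$$
Here and below, terms with the factor $e_1=0$ are omitted. Taking differences in $k$,
$$
\delta_k(m+1)=(1-e_k)\,\delta_k(m)+e_{k-1}\,\delta_{k-1}(m),\qquad 2\le k\le m. \tag{11}
$$
For the boundary values, use
$$
B_{m,m}=1,\qquad B_{m,m-1}=\binom m2\varepsilon,\qquad B_{m,m-2}=\binom m3\varepsilon(1+\varepsilon)+3\binom m4\varepsilon^2 .
$$
These give
$$
\delta_m(m)=\frac{m+1}{12}\bigl((3m+2)\varepsilon-4\bigr),\qquad m\ge2. \tag{12}
$$
If $\alpha\le\frac12$, then (12) is always nonnegative. By (11), so is every $\delta_k(m)$. This proves the first assertion.

For the second, let $I_m=\{k:2\le k\le m,\ \delta_k(m)<0\}$. We show by induction that $I_m=\{2,\dots,K\}$ for some $1\le K\le m$, and that $I_m\subseteq I_{m+1}$. The set $I_2$ has this form. Suppose $I_m$ does. By (11), $\delta_k(m+1)$ is negative for $2\le k\le K$ and nonnegative for $K+2\le k\le m$. If $K<m$, then $\delta_m(m)\ge0$, and hence $\delta_{m+1}(m+1)\ge0$ by (12). So $I_{m+1}$ is either $\{2,\dots,K\}$ or $\{2,\dots,K+1\}$. ∎

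For $\alpha>\frac12$ we need one more inequality. A stronger one is stated in [9, §4]. However, the argument in the arXiv version uses log-concavity of $B_{n,k}$ in $k$, which fails for $n=3$ and $\alpha>\frac78$. We instead derive what we need from the fragmentation of a smaller set.

**Lemma 8.** *Let $\frac12<\alpha<1$, $2\le k<m$ and $n=m+1$. If $\mu_{m,k}\preceq\mu_{m,k+1}$, then $\lambda\le r_1$ in (4).*

**Proof.** Put $\gamma_h=m-h\alpha$. By (9), $L_{n,h}=(\gamma_h+1)/\varepsilon$. So $\lambda\le r_1$ is equivalent to $F_{k+1}\le F_k$, where
$$
F_h=(\gamma_h+1)\frac{B_{m+1,h}}{B_{m,h-1}}=(\gamma_h+1)+\gamma_h(\gamma_h+1)R_h(m).
$$
The first summand decreases with $h$. We will write the reciprocal of the second as the $\mu_{m,h}$-mean of a function that increases under refinement.

For $2\le h\le m$, iterating (10) gives
$$
B_{m,h-1}=\sum_{i=1}^{h-1}(\gamma_h-i\varepsilon)B_{m-i,h-i}.
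$$
Let $C$ be the number of singleton blocks of a partition of $[m]$, and put $N=m-C$. The ratio $B_{m-i,h-i}/B_{m,h}$ is the $\mu_{m,h}$-probability that $1,\dots,i$ are all singletons. By exchangeability, it is the mean of $\binom Ci/\binom mi$. For $h\le i\le m$ this mean vanishes unless $i=h=m$, in which case $\gamma_h-i\varepsilon=0$. So we may sum over all $1\le i\le m$. Since $\binom Ci/\binom mi=\binom{m-i}N/\binom mN$, we have
$$
\sum_{i=1}^m\frac{\binom Ci}{\binom mi}=\frac C{N+1},\qquad \sum_{i=1}^m i\,\frac{\binom Ci}{\binom mi}=\frac{(m+1)C}{(N+1)(N+2)} .
$$
Therefore
$$
\frac1{\gamma_h(\gamma_h+1)R_h(m)}=\int H\,d\mu_{m,h},\qquad H=\frac C{\gamma+1}\cdot\frac{1-b/\gamma}{N+1},\qquad b=\frac{\varepsilon(m+1)}{N+2},
$$
where $\gamma$ stands for $\gamma_h$ on partitions with $h$ blocks.

It suffices to check that $H$ does not decrease when one block is split in two. A split decreases $\gamma$ by $\alpha$. If $h<m$, then $\gamma_h\ge1$, and since $\alpha>\varepsilon$,
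$$
\gamma_h=\varepsilon m+\alpha(m-h)\ge\varepsilon(m+1).
$$
So for partitions with fewer than $m$ blocks,
$$
b\le\frac\gamma{N+2},\qquad\text{and hence}\qquad \frac1{N+2}\le\frac{1-b/\gamma}{N+1}\le\frac1{N+1}. \tag{13}
$$
There are three cases.

1. *The split produces the partition into singletons.* Then $(\gamma+1)H$ changes from at most $(m-2)/3$ to exactly $(m-1)/2$. So $H$ increases.

2. *The split creates a singleton and leaves fewer than $m$ blocks.* Then $C/(\gamma+1)$ increases, and $N$ decreases by at least one. By (13), the second factor of $H$ does not decrease.

3. *The split creates no singleton.* Then $C$, $N$ and $b$ are unchanged, and $N\ge4$. Between the new and old values of $\gamma$ we have $\gamma\ge1$ and $b\le\gamma/6$. On that interval, the derivative of $(\gamma-b)/(\gamma(\gamma+1))$ has the sign of $b(2\gamma+1)-\gamma^2$, which is negative. So $H$ does not decrease. ∎

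**Proof of Theorem 1.** We prove by induction on $n$ that $\mu_{n,k}\preceq\mu_{n,k+1}$ for all $1\le k<n$. The case $k=1$ is trivial. For $k\ge2$, by Proposition 5 and Lemma 6 it suffices to verify (C$_{n,k}$).

If $\alpha\le\frac12$, then $r_j$ is nonincreasing by Lemma 7, so the condition holds. If $k=n-1$, it holds because $J=2$ and $r_2=0$.

In the remaining case, Lemma 8 and the induction hypothesis give $r_1\ge\lambda$. By Lemma 7, the sequence $r_1,\dots,r_J$ is first nondecreasing and then nonincreasing. If $r_s<\lambda\le r_1$, then $s$ lies in the nonincreasing part. This is (C$_{n,k}$).

Now start from the partition into singletons and apply the merging rules of Proposition 5 successively, with independent randomness, merging the last two blocks at the end. This is an exchangeable Markov chain with marginals $\mu_{n,n},\dots,\mu_{n,1}$. Its time reversal is the required fragmentation. ∎

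The construction solves $O(n^2)$ triangular systems (6), each of size at most $n$. This gives the operation count stated in the introduction.

## 5. Stable fragmentations: proof of Theorem 2

Fix $\alpha\in(0,1)$. We use the following facts from Pitman [14] and Gnedin and Pitman [6, Lemma 9, §4 and Theorem 12].

1. The map $s\mapsto P_{\alpha|s}$ is weakly continuous on $[0,\infty]$. Under $P_{\alpha|s}$, $K_n/n^\alpha\to s$ almost surely.
2. If $k_n/n^\alpha\to s$, then for each $m$ the restriction of $\mu_{n,k_n}$ to $[m]$ converges to that of $P_{\alpha|s}$.
3. Every exchangeable Gibbs law of type $\alpha$ equals $\int P_{\alpha|s}\,\nu(ds)$, where $\nu$ is the law of its $\alpha$-diversity.

Take the chains $(\Pi_{n,k})$ of Theorem 1. For distinct $i,j\le n$, put
$$
T^n_{ij}=n^{-\alpha}\min\{k:\ i\text{ and }j\text{ lie in different blocks of }\Pi_{n,k}\}.
$$
Put $T^n_{ij}=0$ if $\max(i,j)>n$. These arrays take values in a countable product of copies of $[0,\infty]$, which is compact and metrisable. So a subsequence converges in law to an array $(T_{ij})$. The limit is symmetric and jointly exchangeable, and almost surely
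$$
T_{ih}\ge\min(T_{ij},T_{jh})\qquad\text{for all distinct } i,j,h .
$$
Define $\Pi(s)$ by putting distinct $i,j$ in the same block if and only if $T_{ij}>s$. The displayed inequality makes this a partition. The process is exchangeable and refining, and its restriction to each $[m]$ is right-continuous.

For $0<s<\infty$ and large $n$, we have $T^n_{ij}>s$ exactly when $i$ and $j$ share a block of $\Pi_{n,\lfloor sn^\alpha\rfloor}$. If $s$ is not an atom of any $T_{ij}$, fact 2 therefore shows that $\Pi(s)$ has law $P_{\alpha|s}$. This excludes only countably many $s$. Right-continuity and fact 1 extend the conclusion to all $s\in[0,\infty)$, and the case $s=\infty$ is immediate.

For the second assertion, refinement cannot decrease $K_n$. So $P\preceq Q$ implies that the diversities are stochastically ordered. Conversely, if they are so ordered, couple them as $S\le S'$, independently of the process $\Pi$. Then $\Pi(S)\preceq\Pi(S')$, and these partitions have laws $P$ and $Q$ by fact 3. ∎

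## 6. The two-parameter order: proof of Theorem 3

*Necessity.* Under $P_{\alpha,\theta}$, the number of blocks $K_n$ is almost surely of order $n^\alpha$ if $\alpha>0$, and of order $\log n$ if $\alpha=0$ [15, Chapter 3]. Hence $\alpha\le\alpha'$.

By (2), $P_{\alpha,\theta}(K_n=1)=(1-\alpha)_{n-1}/(1+\theta)_{n-1}$, which is asymptotic to a positive constant times $n^{-(\alpha+\theta)}$. This probability cannot increase under refinement. Hence $\alpha+\theta\le\alpha'+\theta'$.

*Sufficiency.* We use a sequential form of the self-similar Markov compositions of [7]. For $\alpha=0$, the coupling below reduces to that of [8].

Put $\beta=\alpha+\theta>0$. For $1\le r\le n$, define
$$
q_n(r)=\frac{n(r-\alpha)}{r(n+\beta-\alpha)}\in(0,1).
$$
Let $U_1,U_2,\dots$ be independent uniform variables on $[0,1]$, the same for all parameters. Define compositions $\mathcal C_n$ of $n$, starting from $\mathcal C_1=(1)$. If the last part of $\mathcal C_n$ is $r$, increase it by one when $U_n\le q_n(r)$. Otherwise append a new part equal to $1$.

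The number $q_n(r)$ is nondecreasing in $r$ and decreasing in $\beta$. For fixed $\beta$ it is also decreasing in $\alpha$, because $r<n+\beta$.

Let $\alpha\le\alpha'$ and $\beta\le\beta'$, and suppose that $\mathcal C_n(\alpha',\beta')$ refines $\mathcal C_n(\alpha,\beta)$. The last part of the finer composition is no larger than that of the coarser one. So whenever the coarser composition starts a new part, the finer one does too. By induction, the refinement holds for all $n$.

We next identify the law of $\mathcal C_n$. Let $M_n(r,\nu)$ be the probability under (2) that the block containing $1$ has size $r$ and the other block sizes form the multiset $\nu$. We claim that this is also the probability that $\mathcal C_n$ has last part $r$ and other parts $\nu$.

This is clear for $n=1$. Assume it for $n$. From (2),
$$
M_{n+1}(r+1,\nu)=\frac nr\cdot\frac{r-\alpha}{n+\theta}\,M_n(r,\nu)=q_n(r)M_n(r,\nu).
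$$
This proves the claim for $n+1$ when the last part exceeds one.

By the induction hypothesis, given the multiset $\{n_1,\dots,n_k\}$ of all parts of $\mathcal C_n$, the last part is a size-biased choice among them. So a new part is appended with conditional probability
$$
\sum_{i=1}^k\frac{n_i}n\bigl(1-q_n(n_i)\bigr)=\frac{\theta+k\alpha}{n+\theta}.
$$
Under (2), this is the conditional probability that $n+1$ forms a singleton. By exchangeability, the claim follows for last part one.

Now label the $n$ positions by one independent uniform permutation, the same for all parameters. This gives jointly exchangeable partitions of $[n]$, with laws (2), that are monotone in $(\alpha,\beta)$.

A diagonal subsequence as $n\to\infty$ gives such a family of partitions of $\mathbb N$, indexed by rational $(\alpha,\beta)$. For arbitrary $(\alpha,\beta)$, put $i$ and $j$ in the same block if they share a block at some rational $(\alpha',\beta')$ with $\alpha<\alpha'<1$ and $\beta<\beta'$. This partition is the monotone limit along any rational sequence decreasing strictly to $(\alpha,\beta)$ in both coordinates. By continuity of (2), it has law $P_{\alpha,\beta-\alpha}$. The resulting family is monotone and jointly exchangeable. ∎

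## 7. Other weights

Write $Z_{n,k}=\sum p_{j_1}\cdots p_{j_k}$, the sum being over compositions $(j_1,\dots,j_k)$ of $n$. Under $\mu_{n,k}$, the block sizes in uniformly random order have law $p_{j_1}\cdots p_{j_k}/Z_{n,k}$.

### Proof of Theorem 4

We argue by removing a root, as is done in the study of growing trees [5, 11]. Here the number of vertices stays fixed and the number of trees grows.

Take $k$ independent Galton–Watson trees, conditioned to have $n$ vertices in total. Let $S_{n,k}\subseteq[n]$ be the set of the $k$ partial sums of their sizes. It suffices to couple these sets so that $S_{n,1}\subset\dots\subset S_{n,n}$. Cutting a uniform random ordering of $[n]$ after the positions in $S_{n,k}$ then gives a Gibbs fragmentation.

We use induction on $n$, the case $n=1$ being trivial. Removing the root of the last tree leaves a forest with $n-1$ vertices and $M_k$ trees, where
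$$
\mathbb P(M_k=m)=\frac{\phi_{m-k+1}Z_{n-1,m}}{Z_{n,k}}
$$
and $\phi_j=0$ for $j<0$. Given $M_k=m$, this is a conditioned Galton–Watson forest of $m$ trees. So $S_{n,k}$ has the law of the set consisting of $n$ and the $k-1$ smallest elements of $S_{n-1,M_k}$.

Log-concavity of $\phi$ gives $M_k\le M_{k+1}$ in the likelihood ratio order. The hitting time formula [15, Chapter 6] states that
$$
Z_{n-1,m}=\frac m{n-1}\,\phi^{*(n-1)}(n-1-m).
$$
Convolution preserves log-concavity, so $Z_{n-1,m}$ is log-concave in $m$, with no internal zeros. This gives $M_{k+1}\le M_k+1$ in the likelihood ratio order.

Generate all the $M_k$ by applying their quantile functions to one uniform variable, independent of the nested sets $(S_{n-1,m})_m$. Then $M_k\le M_{k+1}\le M_k+1$ almost surely. So $S_{n-1,M_{k+1}}$ is obtained from $S_{n-1,M_k}$ by adding at most one point. Its $k$ smallest elements therefore include the $k-1$ smallest elements of $S_{n-1,M_k}$. This completes the induction. ∎

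### Two obstructions

**Proposition 9.** *If $\alpha\le-8$, then for all large even $n$ there is no Gibbs fragmentation of $[n]$ with weights (1).*

**Proof.** Put $a=-\alpha$ and $n=2m$. If a partition of $[n]$ into two blocks has a block of size $m$, then both blocks have size $m$, and one of them survives the next split. So a Gibbs fragmentation requires
$$
\frac{p_m^2}{Z_{2m,2}}\le\frac{3p_mZ_{m,2}}{Z_{2m,3}} .
$$
Since $\sum_jp_jz^j=((1-z)^{-a}-1)/a$, we have $Z_{n,k}\sim a^{-k}n^{ka-1}/\Gamma(ka)$ for fixed $k$. The ratio of the right side to the left side therefore tends to
$$
\frac{3\,\Gamma(a)\Gamma(3a)}{2^a\,\Gamma(2a)^2}\le2\sqrt3\,\Bigl(\frac{27}{32}\Bigr)^ae^{1/(9a)},
$$
where the inequality follows from Stirling's bounds. The last expression decreases in $a$ and is less than $0.91$ at $a=8$. ∎

Log-convexity alone, that is, condition (A) with constant $\ell$, is not sufficient. Take $n=6$ and $(p_1,\dots,p_5)=(1,1,1,1,14)$. The probability of having a singleton block is $28/31$ under $\mu_{6,2}$, but only $9/10$ under $\mu_{6,3}$.

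### What remains open

We have not settled the types $-8<\alpha<-1$. The chains of Theorem 1 are Markov, but we do not prove a Markov property for the continuous-parameter processes of Theorems 2 and 3.

## References

1. D. Aldous and J. Pitman, The standard additive coalescent, *Ann. Probab.* 26 (1998), 1703–1726.
2. N. Berestycki and J. Pitman, Gibbs distributions for random partitions generated by a fragmentation process, *J. Stat. Phys.* 127 (2007), 381–418.
3. E. R. Canfield, On a problem of Rota, *Adv. Math.* 29 (1978), 1–10.
4. R. Dong, C. Goldschmidt and J. B. Martin, Coagulation–fragmentation duality, Poisson–Dirichlet distributions and random recursive trees, *Ann. Appl. Probab.* 16 (2006), 1733–1750.
5. W. Fleurat, Growing conditioned BGW trees with log-concave offspring distributions, arXiv:2411.03065.
6. A. Gnedin and J. Pitman, Exchangeable Gibbs partitions and Stirling triangles, *Zap. Nauchn. Sem. POMI* 325 (2005), 83–102.
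7. A. Gnedin and J. Pitman, Self-similar and Markov composition structures, *Zap. Nauchn. Sem. POMI* 326 (2005), 59–84.
8. A. Gnedin and J. Pitman, Poisson representation of a Ewens fragmentation process, *Combin. Probab. Comput.* 16 (2007), 819–827.
9. C. Goldschmidt, J. B. Martin and D. Spanò, Fragmenting random permutations, *Electron. Commun. Probab.* 13 (2008), 461–474; arXiv:0712.0556.
10. T. Kaluza, Über die Koeffizienten reziproker Potenzreihen, *Math. Z.* 28 (1928), 161–170.
11. M. Luczak and P. Winkler, Building uniformly random subtrees, *Random Structures Algorithms* 24 (2004), 420–443.
12. G. Miermont and J. Schweinsberg, Self-similar fragmentations and stable subordinators, *Séminaire de Probabilités XXXVII*, Lecture Notes in Math. 1832, Springer, 2003, 333–359.
13. J. Pitman, Coalescents with multiple collisions, *Ann. Probab.* 27 (1999), 1870–1902.
14. J. Pitman, Poisson–Kingman partitions, in *Science and Statistics: A Festschrift for Terry Speed*, IMS Lecture Notes Monogr. Ser. 40, 2003, 1–34.
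15. J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875, Springer, 2006.
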